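\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ft}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{The degree of compactness of the Fourier transform\\ between function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
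\maketitle

\begin{abstract}
We consider the Fourier transform as a map from $A^{s_1}_{p_1,q_1}(\R^d)$ to
$A^{s_2}_{p_2,q_2}(\R^d)$, both spaces being of Besov or Triebel-Lizorkin type.
Triebel, and Haroske, Skrzypczak and Triebel, investigated the case $p_1=p_2$.
We admit all parameters. We characterise compactness and, for Banach spaces,
nuclearity, and we find the exact order of the entropy numbers $e_n$ whenever the
map is compact, including the line on which a logarithm appears. For $p_1=p_2=p$
this order is smaller than Triebel's upper bound by the factor $n^{-|1/p-1/2|}$.
For Besov spaces we also characterise continuity, with all limiting cases. The
proofs use wavelets to replace the Fourier transform by a block diagonal operator
whose blocks are discrete Fourier transforms.
\end{abstract}

\section{Introduction}
The Hausdorff-Young inequality is about a century old, and so are the theorems of
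Bernstein and Sz\'asz which deduce integrability of a Fourier transform from
smoothness. In these results one of the two spaces is a Lebesgue space. A
systematic study of
\begin{equation}\label{F}
\Ft:\ A^{s_1}_{p_1,q_1}(\R^d)\to A^{s_2}_{p_2,q_2}(\R^d),\qquad A\in\{B,F\},
\end{equation}
with smoothness spaces on both sides, began only with Triebel's paper \cite{T22};
see also \cite{Ry} for a limiting case. Since $\Ft$ turns smoothness into decay,
the map \eqref{F} can be compact, although no embedding between such spaces on
$\R^d$ is. One then wants to know how compact it is.

There are two classical ways to make this precise. The \emph{entropy number}
$e_n(T)$, $n\in\N$, of a bounded linear map $T:X\to Y$ between quasi-Banach spaces
is the infimum of all $\eps>0$ such that $2^{n-1}$ balls of radius $\eps$ cover
the image of the unit ball. These numbers control eigenvalues, cf.\ \cite{ET} and,
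for operators built from $\Ft$, \cite{T22c}. Secondly, a map between Banach spaces
is \emph{nuclear} in the sense of Grothendieck \cite{Gr} if
$T=\sum_i\phi_i(\cdot)g_i$ with $\sum_i\|\phi_i|X'\|\,\|g_i|Y\|<\infty$. The
infimum of these sums is the nuclear norm $\nu(T)$.

Both notions have been studied for \eqref{F} when $p_1=p_2=p$. Continuity and
compactness are treated in \cite{T22,HST2}, and nuclearity in \cite{HST1}. Entropy
numbers are estimated in \cite{T22,HST2} by means of embeddings of weighted
spaces. For instance, if $1<p\le2$, $s_1=d(\frac2p-1)+\sigma_1$ and
$s_2=-\sigma_2$ with distinct $\sigma_1,\sigma_2>0$, then \cite{T22} gives
\[
e_n\big(\Ft:B^{s_1}_{p,p}(\R^d)\to B^{s_2}_{p,p}(\R^d)\big)
\le c\,n^{-\min(\sigma_1,\sigma_2)/d}.
\]
To our knowledge the exact order has remained open for $p\ne2$, and there is no
complete answer to any of these questions for $p_1\ne p_2$.

The answers depend on the three numbers
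\begin{equation}\label{abk}
\begin{gathered}
a=\frac{s_1}d+\frac12-\frac1{p_1},\qquad b=-\frac{s_2}d-\frac12+\frac1{p_2},\\
\kappa=\kappa(p_1,p_2)=\max\Big(\frac1{p_2}-\frac12,\ \frac12-\frac1{p_1},\
\frac1{p_2}-\frac1{p_1}\Big).
\end{gathered}
\end{equation}
By Theorems~\ref{thm-comp} and \ref{thm-nuc} below, \eqref{F} is compact if, and
only if, $\min(a,b)>\kappa$, and in the Banach case it is nuclear if, and only if,
$\min(a,b)>1-\kappa(p_2,p_1)$. Our main result, Theorem~\ref{thm-ent}, says that
in the compact case
\[
e_n(\Ft)\sim
\begin{cases}
n^{-r},&a\ne b,\\
n^{-r}(\log n)^{(r+\frac1{u_2}-\frac1{u_1})_+},&a=b,
\end{cases}
\qquad r=\min(a,b)+\frac1{p_1}-\frac1{p_2}.
\]
Here $u_i=q_i$ for a $B$-space and $u_i=p_i$ for an $F$-space. No parameter is
excluded. In particular, the above bound from \cite{T22} is sharp only for $p=2$.

Reducing an embedding to a diagonal operator by wavelets is a well-established
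method, cf.\ \cite{KLSS} for entropy numbers and \cite{HS} for nuclearity. The
Fourier transform is far from diagonal in a wavelet basis. We group the wavelets
by their frequency $2^j$ and their distance $2^k$ from the origin. The Fourier
transform exchanges these two scales, and on each group it acts like a discrete
Fourier transform of size $2^{(j+k)d}$. Proposition~\ref{prop-red} makes this into
two exact factorisations, which hold for all $0<p_i,q_i\le\infty$. It then remains
to compute the relevant quantities for one block and to put the blocks together.

Section~\ref{sec2} contains what we need about function spaces and the earlier
results. In Section~\ref{sec31} we study the discrete Fourier transform, and in
Section~\ref{sec32} we prove the factorisations. Sections~\ref{sec33} and
\ref{sec34} contain the main theorems, and Section~\ref{sec35} extends them to
weighted spaces.

\section{Function spaces}\label{sec2}
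We begin with some notation. We put $\N_0=\N\cup\{0\}$ and $t_+=\max(t,0)$, and
$|x|$ is the maximum norm of $x\in\R^d$. All spaces are complex. The quasi-norm of
$\ell_p^N$ is written $\|\cdot\|_p$, its unit ball $B_p^N$, and
$\T^d=\R^d/2\pi\Z^d$. For a double sequence $\tau=(\tau_{jk})_{j,k\in\N_0}$, the
quasi-norm $\|\tau\,|\,\ell_q(j;\ell_p(k))\|$ is formed by taking first the
$\ell_p$ quasi-norm in $k$ and then the $\ell_q$ quasi-norm in $j$. Its $w$-th
power is subadditive for $w\le\min(1,p,q)$. The letter $c$ stands for positive
constants which may depend on $d$ and the parameters of the spaces, and $\sim$
means two-sided estimates with such constants.

\subsection{Spaces of type $B^s_{p,q}(\R^d)$ and $F^s_{p,q}(\R^d)$}
Let $\Ft f=\widehat f$ be the unitary Fourier transform, extended to
$\mathcal S'(\R^d)$, and let $(\varphi_j)_{j\in\N_0}$ be a smooth dyadic
resolution of unity.

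\begin{definition}
Let $s\in\R$ and $0<p,q\le\infty$, with $p<\infty$ in the $F$-case. The spaces
$B^s_{p,q}(\R^d)$ and $F^s_{p,q}(\R^d)$ consist of those $f\in\mathcal S'(\R^d)$
for which the sequence $(2^{js}\Ft^{-1}(\varphi_j\widehat f\,))_j$ has finite
quasi-norm in $\ell_q(L_p)$ and in $L_p(\ell_q)$, respectively.
\end{definition}

We refer to \cite{T06,T20} for their theory. Recall that
$F^s_{p,2}(\R^d)=H^s_p(\R^d)$, $1<p<\infty$, are the Sobolev spaces.

\begin{proposition}[{\cite[Thm.~3.6]{Ya}}]\label{corona}
Let $C>1$ and $g_k\in\mathcal S'(\R^d)$, $k\in\N_0$, with
$\supp\widehat{g_0}\subset\{|x|\le C\}$ and
$\supp\widehat{g_k}\subset\{C^{-1}2^k\le|x|\le C2^k\}$ for $k\ge1$. Then
\[
\Big\|\sum_kg_k\,\Big|B^s_{p,q}\Big\|\le c\,\|(2^{ks}g_k)|\ell_q(L_p)\|,\qquad
\Big\|\sum_kg_k\,\Big|F^s_{p,q}\Big\|\le c\,\|(2^{ks}g_k)|L_p(\ell_q)\|,
\]
and the series converges in $\mathcal S'(\R^d)$ if the respective right-hand side
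is finite.
\end{proposition}

\subsection{Wavelets}
Let $\psi_0,\psi_1\in C^K(\R)$ be a real compactly supported Daubechies scaling
function and the associated wavelet. For $G\in\{0,1\}^d$ put
$\psi_G(x)=\prod_{i=1}^d\psi_{G_i}(x_i)$, and fix $R\in\N$ with
$\supp\psi_G\subset[-R,R]^d$. Call $(j,G)$ \emph{admissible} if $G\ne0$ or $j=0$.
The functions $\psi^j_{G,m}=2^{jd/2}\psi_G(2^j\cdot-m)$, with $(j,G)$ admissible
and $m\in\Z^d$, form an orthonormal basis of $L_2(\R^d)$. Let $\chi_{j,m}$ be the
characteristic function of $2^{-j}(m+[0,1)^d)$, and put
$\alpha=\frac sd+\frac12-\frac1p$.

\begin{proposition}[{\cite[Prop.~1.11]{T20}}]\label{wavelet}
Let $K$ be sufficiently large, depending on $d,s,p,q$. Every
$f\in A^s_{p,q}(\R^d)$ equals $\sum\lambda^j_{G,m}(f)\,\psi^j_{G,m}$,
unconditionally in $\mathcal S'(\R^d)$, where
$\lambda^j_{G,m}(f)=\langle f,\psi^j_{G,m}\rangle$. Moreover,
\begin{align*}
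\|f|B^s_{p,q}\|&\sim\Big(\sum_{j,G}2^{jd\alpha q}
 \Big(\sum_m|\lambda^j_{G,m}(f)|^p\Big)^{q/p}\Big)^{1/q},\\
\|f|F^s_{p,q}\|&\sim\Big\|\Big(\sum_{j,G,m}
 \big|2^{j(s+d/2)}\lambda^j_{G,m}(f)\chi_{j,m}\big|^q\Big)^{1/q}\Big|L_p\Big\|,
\end{align*}
with the usual modifications for infinite exponents.
\end{proposition}

We sort the wavelets of level $j$ by their position. The sets
\[
\Lambda_{j,0}=\{m:|m|<8R\,2^j\},\qquad
\Lambda_{j,k}=\{m:4R\,2^{j+k}\le|m|<8R\,2^{j+k}\},\quad k\ge1,
\]
partition $\Z^d$. To $A=A^s_{p,q}(\R^d)$ we attach two quasi-norms of double
sequences $\tau=(\tau_{jk})_{j,k}$. With $v=\min(1,p,q)$, they are
\begin{equation}\label{pm}
\begin{aligned}
&\|\tau\|^-_A=\|\tau\|^+_A=\|\tau|\ell_q(j;\ell_p(k))\|&&\text{in the $B$-case},\\
&\|\tau\|^-_A=\|\tau|\ell_p(k;\ell_\infty(j))\|,\quad
 \|\tau\|^+_A=\|\tau|\ell_p(k;\ell_v(j))\|&&\text{in the $F$-case}.
\end{aligned}
\end{equation}

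\begin{corollary}\label{analysis}
For each $G$ and all $f\in A=A^s_{p,q}(\R^d)$,
\[
\Big\|\Big(2^{jd\alpha}\big\|(\lambda^j_{G,m}(f))_{m\in\Lambda_{j,k}}\big\|_p
\Big)_{j,k}\Big\|^-_A\le c\,\|f|A\|,
\]
where entries with non-admissible $(j,G)$ are zero.
\end{corollary}

\begin{proof}
The $B$-case is contained in Proposition~\ref{wavelet}. For $m\in\Lambda_{j,k}$
the function $\chi_{j,m}$ is supported in $\Omega_k=\{3R2^k\le|x|\le9R2^k\}$ if
$k\ge1$, and in $\Omega_0=\{|x|\le9R\}$ if $k=0$. These sets have bounded overlap.
In the $F$-case, integrate over each $\Omega_k$ separately and keep a single level
$j$ there.
\end{proof}

\subsection{Known mapping properties}
For $1\le p\le\infty$ let $d_p=d(\frac2p-1)$ and write
\begin{equation}\label{sigma}
s_1=\max(d_p,0)+\sigma_1,\qquad s_2=\min(d_p,0)-\sigma_2.
\end{equation}

\begin{proposition}\label{known}
Consider $\Ft:B^{s_1}_{p,p}(\R^d)\to B^{s_2}_{p,p}(\R^d)$ with \eqref{sigma}.
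\begin{itemize}
\item[\textbf{(i)}] \textup{\cite[Thm.~3.1]{HST2}} The map is continuous if, and
only if, $\sigma_1,\sigma_2\ge0$. It is compact if, and only if,
$\sigma_1,\sigma_2>0$.
\item[\textbf{(ii)}] \textup{\cite{HST1}} For $1<p<\infty$ it is nuclear if, and
only if, $s_1>d\min(1,\frac2p)$ and $s_2<-d\min(1,2-\frac2p)$.
\item[\textbf{(iii)}] \textup{\cite{T22}} For $1<p\le2$, $\sigma_1,\sigma_2>0$ and
$n\ge2$,
\[
e_n(\Ft)\le c\begin{cases}
n^{-\min(\sigma_1,\sigma_2)/d},&\sigma_1\ne\sigma_2,\\
(n/\log n)^{-\sigma_1/d}(\log n)^{\frac1p-\frac12},&\sigma_1=\sigma_2.
\end{cases}
\]
\end{itemize}
\end{proposition}

We quote these results for comparison and do not use them in the proofs.

\emph{Convention.} From now on $A_i=A^{s_i}_{p_i,q_i}(\R^d)$, $i=1,2$, with
$s_i\in\R$ and $0<p_i,q_i\le\infty$ ($p_i<\infty$ for an $F$-space). The two
spaces may belong to different scales. The numbers $a,b,\kappa$ are given by
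\eqref{abk}, so that $\alpha=a$ for $A_1$ and $\alpha=-b$ for $A_2$. We fix $K$
such that Proposition~\ref{wavelet} applies to both spaces and
$K\min(p_1,p_2)>2d$.

\section{Compactness, nuclearity and entropy numbers}\label{sec3}

\subsection{The discrete Fourier transform}\label{sec31}
We use the following elementary facts, cf.\ \cite{ET,Pi}. Entropy numbers are
decreasing and satisfy $e_{n+m-1}(ST)\le e_n(S)e_m(T)$ and
$e_{n+m-1}(S+T)\le c\,(e_n(S)+e_m(T))$. Nuclear operators form a Banach operator
ideal, and $|\tr T|\le\nu(T)$ on a finite-dimensional space. We also need two
deeper estimates.

\begin{proposition}\label{schuett}
\begin{itemize}
\item[\textbf{(i)}] \textup{\cite{Sch}, \cite[Prop.~3.2.2]{ET}} For
$0<p\le q\le\infty$,
\[
e_n(\id:\ell_p^N\to\ell_q^N)\le c\begin{cases}
\big(n^{-1}\log(1+2N/n)\big)^{\frac1p-\frac1q},&n\le2N,\\
2^{-n/(2N)}N^{\frac1q-\frac1p},&n\ge2N.
\end{cases}
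\]
\item[\textbf{(ii)}] \textup{\cite[Prop.~1]{Ca}} For $2\le q<\infty$, every
$T:\ell_1^N\to\ell_q^N$ and $n\le N$,
\[
e_n(T)\le c_q\|T\|\big(n^{-1}\log(1+N/n)\big)^{1/2}.
\]
\end{itemize}
\end{proposition}

Part (ii) is the case of type $2$ in \cite{Ca}. The complex version follows from
the real one because $B_1^N$ lies in $\sqrt2$ times the unit ball of the real
space $\ell_1^{2N}$.

Let $M=1$ or let $M\in\N$ be even, and put $N=M^d$. We index $\C^N$ by
$\Z^d/M\Z^d$ and regard its elements also as periodic sequences on $\Z^d$. The
discrete Fourier transform is the unitary matrix
\[
(U_Nx)_m=N^{-1/2}\sum_l e^{-2\pi i\,m\cdot l/M}x_l .
\]
Put
\begin{equation}\label{beta}
\beta=\kappa+\frac1{p_1}-\frac1{p_2}
=\max\Big(\frac1{p_1}-\frac12,\ \frac12-\frac1{p_2},\ 0\Big).
\end{equation}

\begin{proposition}\label{dft}
Consider $U_N:\ell_{p_1}^N\to\ell_{p_2}^N$, where $0<p_1,p_2\le\infty$.
\begin{itemize}
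\item[\textbf{(i)}] $\|U_N\|=N^{\kappa(p_1,p_2)}$.
\item[\textbf{(ii)}] If $p_1,p_2\ge1$, then $\nu(U_N)=N^{1-\kappa(p_2,p_1)}$.
\item[\textbf{(iii)}] For every $\gamma>\beta$ there is a constant $c_\gamma$ such
that, for all $n$ and $N$,
\begin{equation}\label{order}
e_n(U_N)\le c_\gamma N^{\frac1{p_2}-\frac1{p_1}}(N/n)^\gamma.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} Part (i) is known, cf.\ \cite{GR}, and the proof is short. If
$p_2\le2$, use H\"older's inequality and Parseval's identity. If $p_2\ge2$, use
the Hausdorff-Young inequality $\|U_Nx\|_{p_2}\le N^{1/p_2-1/2}\|x\|_{p_2'}$ and
H\"older's inequality. This gives $\|U_N\|\le N^\kappa$. The three exponents in
\eqref{abk} are attained by a unit vector, by a constant vector, and by
$x_l=\exp(\pi i\,l\cdot l/M)$. Indeed, the last vector is orthogonal to its
non-trivial translates, so that $|(U_Nx)_m|=1$ for all $m$.

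\emph{Step 2.} We prove (ii) by averaging over isometries, as in \cite{GG} and,
for diagonal operators, \cite{To}. Since $U_N^{-1}$ is the complex conjugate of
$U_N$, part (i) gives
$\rho:=\|U_N^{-1}:\ell_{p_2}^N\to\ell_{p_1}^N\|=N^{\kappa(p_2,p_1)}$. Hence
$N=\tr(U_N^{-1}U_N)\le\rho\,\nu(U_N)$.

Conversely, choose $y\in\ell_{p_2}^N$ and $\phi\in(\ell^N_{p_1})'$ of norm one
with $\phi(U_N^{-1}y)=\rho$. Let $\pi$ run through the $N^2$ products of a
modulation and a translation. Both $\pi$ and $U_N\pi U_N^{-1}$ are isometries of
every $\ell_p^N$. For any matrix $T$, averaging over the modulations leaves only
its diagonal, and so $N^{-2}\sum_\pi\pi T\pi^{-1}=N^{-1}(\tr T)\id$. With
$T=\phi(\cdot)U_N^{-1}y$ we obtain
\[
U_N=\frac N\rho\cdot\frac1{N^2}\sum_\pi\phi(\pi^{-1}\,\cdot)\,U_N\pi U_N^{-1}y .
\]
Thus $\nu(U_N)\le N/\rho$.

\emph{Step 3.} We turn to (iii). Say that a family of maps
$\ell_p^N\to\ell_q^N$ has \emph{order} $\beta_0\ge0$ if, for every
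$\gamma>\beta_0$, its entropy numbers are at most $c_\gamma N^{1/q-1/p}(N/n)^\gamma$
for all $n$ and $N$. Orders add under composition. By
Proposition~\ref{schuett}(i), together with H\"older's inequality if $p>q$, the
identity has order $(\frac1p-\frac1q)_+$.

Factorising through $\ell_2^N$, where $U_N$ is an isometry, we see that $U_N$ has
order $(\frac1{p_1}-\frac12)_++(\frac12-\frac1{p_2})_+$. This equals $\beta$
unless $p_1<2<p_2$. It also proves \eqref{order} for $n\ge N$ in all cases, since
in this range a larger $\gamma$ gives a stronger estimate.

Let $p_1<2<p_2$ and define $p\in[1,2)$ by $\frac1p-\frac12=\min(\beta,\frac12)$.
The identities $\ell_{p_1}^N\to\ell_p^N$ and $\ell_{p'}^N\to\ell_{p_2}^N$ have
orders $(\beta-\frac12)_+$ and $0$. So we may assume that $p_1=p\in[1,2)$,
$p_2=p'$ and $\beta=\frac1p-\frac12$.

If $p=1$, then (i) and Proposition~\ref{schuett}(ii) show that
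$U_N:\ell_1^N\to\ell_q^N$ has order $\frac12$ for $2\le q<\infty$. Consequently
$U_N:\ell_1^N\to\ell_\infty^N$ has order $\frac12+\frac1q$ for every such $q$,
that is, it has order $\frac12$.

\emph{Step 4.} Let $1<p<2$, $n\le N$, $0<\eps<1$ and $\omega=(N/n)^\eps$. Let $I$
be the least integer with $2^In\ge N$. Arrange the entries of $x\in B_p^N$ by
decreasing modulus and write $x=x^0+\dots+x^I$, where $x^0$ keeps the first $n$
entries and $x^i$, $i\ge1$, those with ranks in $(2^{i-1}n,2^in]$. Then
\[
\|x^i\|_1\le(2^in)^{1-1/p}\quad(i\ge0),\qquad
\|x^i\|_2\le(2^{i-1}n)^{-\beta}\quad(i\ge1).
\]
Let $E_i=\{U_Nx^i:x\in B_p^N\}$. We can split $E_i$ into at most $4^{n-1}$ pieces
whose diameters are at most
\[
c\,\omega\,(2^in)^{1-1/p}(Nn)^{-1/2}\ \text{ in }\ell_\infty^N,\qquad
c\,\omega\,(2^in)^{-\beta}\ \text{ in }\ell_2^N.
\]
The first bound comes from the case $p=1$. The second is automatic for $i\ge1$ and
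follows from Proposition~\ref{schuett}(i) for $i=0$.

Now $\|y\|_{p'}\le\|y\|_\infty^{2\beta}\|y\|_2^{1-2\beta}$ and
$2\beta(1-\frac1p)=\beta(1-2\beta)$. Hence the powers of $2^in$ cancel, and each
piece has diameter at most $c\,\omega(Nn)^{-\beta}$ in $\ell_{p'}^N$. As
$U_NB_p^N\subset E_0+\dots+E_I$ and $2(I+1)\le C_\eps\omega$, we conclude that
\[
e_m(U_N)\le c\,N^{-2\beta}(N/n)^{\beta+2\eps}\qquad\text{if}\qquad
m\ge C_\eps N^\eps n^{1-\eps}.
\]
Given $m$ with $C_\eps N^\eps\le m\le N$, take the largest such $n$. Then
$N/n\le c\,(N/m)^{1/(1-\eps)}$, and \eqref{order} follows for $e_m$ if $\eps$ is
small enough. For $m<C_\eps N^\eps$ we use $e_m(U_N)\le N^{-\beta}$, which
suffices once $\eps\gamma\le\gamma-\beta$.
\end{proof}

\subsection{Reduction to a block diagonal operator}\label{sec32}
Fix $\eta_0,\eta\in C^\infty_c(\R^d)$ such that
\begin{align*}
&\eta_0(y)=1\ \text{ for }|y|\le8R,&&\eta_0(y)=0\ \text{ for }|y|\ge10R,\\
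&\eta(y)=1\ \text{ for }4R\le|y|\le8R,&&\eta(y)=0\ \text{ unless }3R<|y|<10R,
\end{align*}
and put $\eta_k=\eta$ for $k\ge1$. Let $M_0\in\{1,20R\}$,
$M_{jk}=M_02^{j+k}$ and $N_{jk}=M_{jk}^d$. We write $U$ for $U_{N_{jk}}$. An
\emph{array} is a family $\mu=(\mu_{jk})_{j,k\in\N_0}$ with
$\mu_{jk}\in\C^{N_{jk}}$.

\begin{lemma}\label{synthesis}
Let $A=A^s_{p,q}(\R^d)$ be one of the spaces $A_1,A_2$, and let
$G\in\{0,1\}^d$. For an array $\mu$ put
\[
g_{jk}=\Ft\Big(\sum_{m\in\Z^d}\eta_k(2^{-j-k}m)\,(U^{-1}\mu_{jk})_m\,
\psi^j_{G,m}\Big)
\]
if $(j,G)$ is admissible, and $g_{jk}=0$ otherwise. Then
\begin{equation}\label{syn}
\Big\|\sum_k\sum_jg_{jk}\,\Big|A\Big\|
\le c\,\big\|(2^{kd\alpha}\|\mu_{jk}\|_p)_{k,j}\big\|^+_A ,
\end{equation}
where $k$ now is the first and $j$ the second index in \eqref{pm}. The series
converge in $\mathcal S'(\R^d)$ if the right-hand side is finite. The same holds
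with $\Ft^{-1},U$ in place of $\Ft,U^{-1}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We have
$g_{jk}(\xi)=2^{-jd/2}\widehat{\psi_G}(2^{-j}\xi)\,t_{jk}(2^{-j}\xi)$, where, with
$M=M_{jk}$ and $N=N_{jk}$,
\[
t_{jk}(\theta)=N^{-1/2}\sum_l(\mu_{jk})_l\,V\Big(\frac{2\pi l}M-\theta\Big),\qquad
V(\theta)=\sum_m\eta_k(2^{-j-k}m)e^{im\cdot\theta}.
\]
Poisson's summation formula gives
$|V(\theta)|\le c_LN(1+M\operatorname{dist}(\theta,2\pi\Z^d))^{-L}$ for every $L$.
Therefore
\begin{equation}\label{trig}
\|t_{jk}|L_p(\T^d)\|\le c\,2^{(j+k)d(\frac12-\frac1p)}\|\mu_{jk}\|_p .
\end{equation}
For $p\le1$ this follows from $\|V|L_p(\T^d)\|\le cN^{1-1/p}$, for $p=\infty$ from
$\sum_l|V(2\pi l/M-\theta)|\le cN$, and otherwise by interpolation.

\emph{Step 2.} Let $h_j(\xi)=|\widehat{\psi_G}(2^{-j}\xi)|$, and let $j$ run over
the admissible levels. Since $|\widehat{\psi_G}(\xi)|\le c(1+|\xi|)^{-K}$, and
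$|\widehat{\psi_G}(\xi)|\le c|\xi|$ for $G\ne0$, the sum $\sum_jh_j^\eps$ is
bounded for each $\eps>0$. So for $v>0$ and periodic functions $T_j\ge0$,
\[
\Big(\sum_jh_j(\xi)^vT_j(2^{-j}\xi)^v\Big)^{1/v}
\le c\,\sup_jh_j(\xi)^{1/2}T_j(2^{-j}\xi).
\]
If $p<\infty$, then $\sum_{l\in\Z^d}|\widehat{\psi_G}(\cdot+2\pi l)|^{p/2}$ is
bounded, because $Kp>2d$. Replacing the supremum by an $\ell_p$ sum and
integrating, we obtain
\begin{equation}\label{star}
\Big\|\Big(\sum_jh_j^v\,T_j(2^{-j}\cdot)^v\Big)^{1/v}\Big|L_p(\R^d)\Big\|
\le c\,\Big\|\big(2^{jd/p}\|T_j|L_p(\T^d)\|\big)_j\Big|\ell_p\Big\|.
\end{equation}
For $p=\infty$ this is immediate.

\emph{Step 3.} The support of $\Ft^{-1}g_{jk}$ lies in
$\{2R2^k\le|x|\le11R2^k\}$ for $k\ge1$ and in $\{|x|\le11R\}$ for $k=0$, whatever
$j$ is. Let $g_k=\sum_jg_{jk}$. By \eqref{trig} and \eqref{star} with $v=1$,
\begin{equation}\label{gk}
2^{ks}\Big\|\sum_j|g_{jk}|\,\Big|L_p\Big\|
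\le c\,2^{kd\alpha}\big\|(\|\mu_{jk}\|_p)_j|\ell_p\big\|.
\end{equation}
Thus the series for $g_k$ converges in $L_p$ if $p<\infty$, and boundedly almost
everywhere if $p=\infty$. In both cases it converges in $\mathcal S'(\R^d)$, for
$p<1$ by Nikol'skii's inequality. So Proposition~\ref{corona} applies to $(g_k)$,
and \eqref{gk} proves \eqref{syn} in the $B$-case.

In the $F$-case let $v=\min(1,p,q)$ and
$T_j=2^{-jd/2}(\sum_k|2^{ks}t_{jk}|^v)^{1/v}$. Then
\[
\Big(\sum_k|2^{ks}g_k|^q\Big)^{1/q}
\le\Big(\sum_jh_j^v\,T_j(2^{-j}\cdot)^v\Big)^{1/v}.
\]
Minkowski's inequality in $L_{p/v}$ and \eqref{trig} give
\[
2^{jd/p}\|T_j|L_p(\T^d)\|
\le c\,\big\|(2^{kd\alpha}\|\mu_{jk}\|_p)_k|\ell_v\big\|.
\]
Now \eqref{syn} follows from \eqref{star} and Proposition~\ref{corona}. Passing to
$\Ft^{-1}$ and $U$ only changes signs in the exponentials.
\end{proof}

Let $X^\pm$ and $Y^\pm$ be the spaces of arrays with finite quasi-norms
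\[
\|x|X^\pm\|=\big\|(\|x_{jk}\|_{p_1})_{j,k}\big\|^\pm_{A_1},\qquad
\|y|Y^\pm\|=\big\|(\|y_{jk}\|_{p_2})_{k,j}\big\|^\pm_{A_2}.
\]
Note that the indices are transposed in $Y^\pm$. We define the block diagonal
operator
\[
(Dx)_{jk}=D_{jk}x_{jk},\qquad
D_{jk}=2^{-d(ja+kb)}U:\ \ell_{p_1}^{N_{jk}}\to\ell_{p_2}^{N_{jk}}.
\]

\begin{proposition}\label{prop-red}
\begin{itemize}
\item[\textbf{(i)}] Let $M_0=20R$. There are bounded operators $W_G:A_1\to X^-$
and $S_G:Y^+\to A_2$ such that, whenever $D:X^-\to Y^+$ is bounded,
\[
\Ft=\sum_{G\in\{0,1\}^d}S_G\,D\,W_G\qquad\text{on }A_1 .
\]
\item[\textbf{(ii)}] Let $M_0=1$. There are bounded operators $P:X^+\to A_1$ and
$Q:A_2\to Y^-$ such that $\Ft Px\in A_2$ and $Q\Ft Px=Dx$ for every array $x$ with
finitely many non-zero blocks.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} For (i) we represent $\Z^d/M_{jk}\Z^d$ by the cube
$[-10R2^{j+k},10R2^{j+k})^d$. It contains all $m$ with $\eta_k(2^{-j-k}m)\ne0$. On
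this cube let $(W_Gf)_{jk}$ have the entry $2^{jda}\lambda^j_{G,m}(f)$ at
$m\in\Lambda_{j,k}$, and zero elsewhere. Then $W_G$ is bounded by
Corollary~\ref{analysis}. Let $S_Gy$ be the sum in Lemma~\ref{synthesis} with
$\mu_{jk}=2^{kdb}y_{jk}$. Since $\alpha=-b$ for $A_2$, the operator $S_G$ is
bounded. As $\eta_k(2^{-j-k}m)=1$ on $\Lambda_{j,k}$,
\[
S_GDW_Gf=\sum_k\sum_j\Ft\Big(\sum_{m\in\Lambda_{j,k}}
\lambda^j_{G,m}(f)\,\psi^j_{G,m}\Big).
\]
Summing over $G$ gives $\Ft f$, by the unconditional convergence in
Proposition~\ref{wavelet}.

\emph{Step 2.} For (ii) fix $G\ne0$ and put
\[
Px=\sum_j\sum_k\Ft^{-1}\Big(\sum_m\eta_j(2^{-j-k}m)\,2^{-jda}(Ux_{jk})_m\,
\psi^k_{G,m}\Big).
\]
Lemma~\ref{synthesis}, with $j$ and $k$ interchanged, shows that $P$ is bounded.
The set $C_{jk}=\Z^d\cap2^{j+k}[5R,5R+1)^d$ is a complete system of residues
modulo $2^{j+k}$ and is contained in $\Lambda_{k,j}$. Hence
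\[
(Qg)_{jk}=\big(2^{-kdb}\lambda^k_{G,m}(g)\big)_{m\in C_{jk}}
\]
defines a bounded operator, by Corollary~\ref{analysis}.

If $x$ has finitely many non-zero blocks, then $\Ft Px$ is a finite sum of
wavelets. For $m\in C_{jk}$ the number $2^{-j'-k}|m|$ lies in $[5R,6R)$ if $j'=j$,
is at least $10R$ if $j'<j$, and is less than $3R$ if $j'>j$. So
$\eta_{j'}(2^{-j'-k}m)$ equals $1$ for $j'=j$ and $0$ otherwise. Thus
$Q\Ft Px=Dx$.
\end{proof}

\subsection{Continuity, compactness and nuclearity}\label{sec33}

\begin{theorem}\label{thm-comp}
\begin{itemize}
\item[\textbf{(i)}] $\Ft$ is a compact map from $A_1$ into $A_2$ if, and only if,
$\min(a,b)>\kappa$, that is,
\[
\frac{s_1}d>\max\Big(0,\frac1{p_1}+\frac1{p_2}-1,\frac1{p_2}-\frac12\Big),\qquad
-\frac{s_2}d>\max\Big(0,1-\frac1{p_1}-\frac1{p_2},\frac12-\frac1{p_1}\Big).
\]
If $\min(a,b)<\kappa$, then $\Ft$ is not a continuous map from $A_1$ into $A_2$.
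\item[\textbf{(ii)}] $\Ft:B^{s_1}_{p_1,q_1}(\R^d)\to B^{s_2}_{p_2,q_2}(\R^d)$ is
continuous if, and only if, $\min(a,b)\ge\kappa$ and
\[
q_1\le p_2\ \text{ if }a=\kappa,\qquad p_1\le q_2\ \text{ if }b=\kappa,\qquad
q_1\le q_2\ \text{ if }a=b=\kappa .
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1.} By Proposition~\ref{dft}(i),
\begin{equation}\label{blocknorm}
\|D_{jk}\|\sim w_{jk}:=2^{-dj(a-\kappa)-dk(b-\kappa)} .
\end{equation}
If $\min(a,b)>\kappa$, then $D:X^-\to Y^+$ is a norm limit of operators of finite
rank. So $\Ft$ is compact by Proposition~\ref{prop-red}(i).

If $\Ft$ is continuous, then Proposition~\ref{prop-red}(ii) shows that $(w_{jk})$
is bounded, whence $\min(a,b)\ge\kappa$. Suppose in addition that $a=\kappa$.
Choose arrays $x^j$ of quasi-norm one, supported in the block $(j,0)$, with
$\|Dx^j|Y^-\|\ge c$. The sequence $(Px^j)$ is bounded in $A_1$, and the elements
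$Q\Ft Px^j=Dx^j$ have mutual distances at least $c$. Thus $\Ft$ is not compact.
For $b=\kappa$ use the blocks $(0,k)$. This proves (i).

\emph{Step 2.} For Besov spaces $X^+=X^-$ and $Y^+=Y^-$. By
Proposition~\ref{prop-red} and \eqref{blocknorm}, $\Ft$ is continuous if, and only
if,
\begin{equation}\label{scalar}
\|(w_{jk}\tau_{jk})|\ell_{q_2}(k;\ell_{p_2}(j))\|
\le c\,\|\tau|\ell_{q_1}(j;\ell_{p_1}(k))\|
\end{equation}
for all scalar double sequences $\tau$. Sequences supported in $\{k=0\}$,
$\{j=0\}$ and $\{j=k\}$ show that the three conditions in (ii) are necessary.

Conversely, let $a=\kappa<b$. Since $q_1\le p_2$, the inequality \eqref{scalar}
holds for each fixed $k$, with a constant that decays geometrically in $k$.
Summation over $k$ gives the claim. If $b=\kappa<a$, we argue with fixed $j$ and
$p_1\le q_2$. Finally let $a=b=\kappa$ and $t=\max(p_1,q_1)\le q_2$. Monotonicity
and Minkowski's inequality yield
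\[
\ell_{q_1}(j;\ell_{p_1}(k))\hookrightarrow\ell_{q_1}(j;\ell_t(k))\hookrightarrow
\ell_t(k;\ell_{q_1}(j))\hookrightarrow\ell_{q_2}(k;\ell_{p_2}(j)).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-nuc}
Let $1\le p_i,q_i\le\infty$, $i=1,2$. Then $\Ft:A_1\to A_2$ is nuclear if, and
only if, $\min(a,b)>1-\kappa(p_2,p_1)$, that is,
\[
\frac{s_1}d>\min\Big(1,\frac1{p_1}+\frac1{p_2},\frac12+\frac1{p_2}\Big),\qquad
-\frac{s_2}d>\min\Big(1,2-\frac1{p_1}-\frac1{p_2},\frac32-\frac1{p_1}\Big).
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} Put $\kappa'=1-\kappa(p_2,p_1)$. Proposition~\ref{dft}(ii) gives
$\nu(D_{jk})\sim2^{-dj(a-\kappa')-dk(b-\kappa')}$. If $\min(a,b)>\kappa'$, these
numbers are summable. Then $D:X^-\to Y^+$ is nuclear, and so is $\Ft$ by
Proposition~\ref{prop-red}(i).

\emph{Step 2.} We need the following simple form of the uniform approximation
property. Given $y_1,\dots,y_l\in B^N_{p_2}$ and $\delta>0$, there is a projection
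$E$ on $\ell_{p_2}^N$ with
\begin{equation}\label{uap}
\|E\|\le1,\qquad\operatorname{rank}E\le C(l,\delta),\qquad
\|y_i-Ey_i\|_{p_2}\le\delta,\quad i=1,\dots,l,
\end{equation}
where $C(l,\delta)$ does not depend on $N$. Indeed, let $w=\max_i|y_i|$
coordinatewise. Split the support of $w$ into at most $C(l,\delta)$ sets on each
of which all $y_i/w$ vary by at most $\delta/(2l)$. The restrictions of $w$ to
these sets are disjointly supported, so their span is the range of a contractive
projection $E$. Each $y_i$ has distance at most $\delta/2$ from this span, which
proves \eqref{uap}.

\emph{Step 3.} Assume that $\Ft$ is nuclear and $a\le\kappa'$. To include the case
of equality we split off a finite part of a nuclear representation, a device used
for embeddings in \cite{HS}. Let $N=2^{jd}$. By Proposition~\ref{prop-red}(ii),
$D_{j0}=N^{-a}U_N=Q_j\Ft P_j$, where $P_j:\ell_{p_1}^N\to A_1$ and
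$Q_j:A_2\to\ell_{p_2}^N$ are bounded uniformly in $j$. Given $\eps>0$, write
$\Ft=\sum_{i=1}^l\phi_i(\cdot)g_i+T$ with $\nu(T)<\eps$ and
$\sup_j\|Q_jg_i\|_{p_2}\le1$. Apply \eqref{uap} to $y_i=Q_jg_i$, with
$\delta\sum_i\|\phi_i\|\le\eps$. Then $\nu((\id-E)D_{j0})\le c\,\eps$, with $c$
independent of $\eps$ and $j$. Consequently,
\[
N-C(l,\delta)\le\tr\big(D_{j0}^{-1}(\id-E)D_{j0}\big)
\le N^{a+\kappa(p_2,p_1)}c\,\eps\le c\,\eps N .
\]
For $c\,\eps<1$ and $j\to\infty$ this is a contradiction. If $b\le\kappa'$, use
the blocks $(0,k)$.
\end{proof}

\begin{remark}
For $p_1=p_2$ we recover Proposition~\ref{known}(i) and (ii). Compactness and
nuclearity of $\Ft$ are equivalent exactly when
$\kappa(p_1,p_2)+\kappa(p_2,p_1)=1$, that is, when $p_1=p_2\in\{1,\infty\}$. For
embeddings on bounded Lipschitz domains this happens instead for
$\{p_1,p_2\}=\{1,\infty\}$, cf.\ \cite{HS}. We do not decide continuity in the
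case $\min(a,b)=\kappa$ when one of the spaces is an $F$-space; for some of these
cases see \cite{Ry,HST2}.
\end{remark}

\subsection{Entropy numbers}\label{sec34}
Recall that $u_i=q_i$ if $A_i$ is a $B$-space and $u_i=p_i$ if it is an $F$-space,
and that
\[
r=\min(a,b)+\frac1{p_1}-\frac1{p_2}.
\]
By \eqref{beta}, the compactness condition $\min(a,b)>\kappa$ is the same as
$r>\beta$. In particular, it implies $r>0$.

\begin{theorem}\label{thm-ent}
Let $\Ft:A_1\to A_2$ be compact. Then, for $n\ge2$,
\[
e_n(\Ft:A_1\to A_2)\sim
\begin{cases}
n^{-r},&\text{if }a\ne b,\\
n^{-r}(\log n)^{(r+\frac1{u_2}-\frac1{u_1})_+},&\text{if }a=b.
\end{cases}
\]
\end{theorem}

The upper bound rests on the next proposition. Its proof lets the size of the net
in each block depend on the element to be approximated, as Edmunds and Netrusov
\cite{EN} do for vector-valued sequence spaces. Here the mixed quasi-norms are
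applied to $(\|x_{jk}\|_{p_1})$ in the source and to $(\|y_{jk}\|_{p_2})$ in the
target.

\begin{proposition}\label{prop-upper}
Let $a=b>\kappa$, let $0<u_1,u_2\le\infty$ be arbitrary, and let $0<v\le1$. Let
$Y$ be either $\ell_{u_2}(j;\ell_v(k))$ or $\ell_{u_2}(k;\ell_v(j))$. Then, for
$n\ge2$,
\[
e_n\big(D:\ell_{u_1}(j;\ell_\infty(k))\to Y\big)
\le c\,n^{-r}(\log n)^{(r+\frac1{u_2}-\frac1{u_1})_+}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $L=\lceil C\log n\rceil$. By \eqref{blocknorm}, the part of $D$
with $j+k>L$ has norm at most $c\,n^{-r}$ if $C$ is large enough. Let $D_L$ be the
remaining part, and define $u<\infty$ by $\frac1u=r+\frac1{u_2}$. The identity
$\ell_{u_1}^{L+1}\to\ell_u^{L+1}$ has norm $(L+1)^{(1/u-1/u_1)_+}$, which is the
asserted logarithmic factor. So it suffices to cover the image under $D_L$ of the
unit ball of $\ell_u(j;\ell_\infty(k))$ by $2^{cn}$ balls of radius $c\,n^{-r}$.

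For $x$ in this unit ball and $j\le L$, let $l_j\in\N_0$ be minimal with
\[
n_j:=2^{dl_j}\ge n\sup_k\|x_{jk}\|_{p_1}^u .
\]
Then
\begin{equation}\label{profile}
\|x_{jk}\|_{p_1}\le(n_j/n)^{1/u},\qquad\sum_{j\le L}n_j\le2^dn+L+1\le c\,n .
\end{equation}
At most $(2+\log_2n)^{L+1}\le2^{cn}$ sequences $(l_j)$ occur. Hence we may fix one
of them and consider only those $x$ which satisfy \eqref{profile}.

\emph{Step 2.} For $k\in\N_0$ and $h\in\Z$ let
\[
J(k,h)=\{j:\ j+k\le L,\ j+k-l_j=h\}.
\]
If this set is not empty, let $j^*=j^*(k,h)$ be its largest element. For
$j\in J(k,h)$ we have
\begin{equation}\label{rel}
2^{d(j+k)}=2^{dh}n_j,\qquad n_j=2^{-d(j^*-j)}n_{j^*}.
\end{equation}
For fixed $h$ each $j$ belongs to at most one of the sets $J(k,h)$. In particular,
$k\mapsto j^*(k,h)$ is injective. With a small $\eps>0$, to be fixed below, put
\[
n_{jk}=\big\lceil n_j\,2^{(j^*-j)/2-\eps|h|}\big\rceil,\qquad j\in J(k,h).
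\]
Then \eqref{rel} and \eqref{profile} give
\begin{equation}\label{budget}
\sum_{j+k\le L}(n_{jk}-1)
\le c\sum_h2^{-\eps|h|}\sum_kn_{j^*(k,h)}\le c\,n .
\end{equation}

In the block $(j,k)$ we cover the image of the ball of radius $(n_j/n)^{1/u}$ by
$2^{n_{jk}-1}$ balls of radius $\rho_{jk}=2(n_j/n)^{1/u}e_{n_{jk}}(D_{jk})$. By
Proposition~\ref{dft}(iii) and \eqref{rel}, for every $\gamma>\beta$,
\begin{align*}
\rho_{jk}&\le c\,(n_j/n)^{1/u}\,2^{-d(j+k)r}\big(2^{d(j+k)}/n_{jk}\big)^\gamma\\
&\le c\,n^{-1/u}\,n_j^{1/u_2}\,2^{-dh(r-\gamma)+\eps\gamma|h|-\gamma(j^*-j)/2}.
\end{align*}
Choose $\gamma=r-\frac{r-\beta}2$ for $h\ge0$ and $\gamma=r+\frac{r-\beta}2$ for
$h<0$. If $\eps$ is small enough, there is a $\delta>0$ such that
\begin{equation}\label{rho}
\rho_{jk}\le c\,n^{-1/u}\,n_j^{1/u_2}\,2^{-\delta|h|-\delta(j^*-j)},
\qquad j\in J(k,h).
\end{equation}

\emph{Step 3.} By \eqref{budget} the product of these nets has at most $2^{cn}$
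elements. It approximates $D_Lx$ within the quasi-norm of the double sequence
$\rho=(\rho_{jk})$ in $Y$. Let $\rho^h$ be the part of $\rho$ with $j\in J(k,h)$.

If $j$ is the outer index of $Y$, then $\rho^h$ has at most one entry for each
$j$. If $k$ is the outer index, then by \eqref{rho} and $n_j\le n_{j^*}$ the inner
$\ell_v$ quasi-norm is at most
$c\,n^{-1/u}2^{-\delta|h|}n_{j^*(k,h)}^{1/u_2}$, and different $k$ give different
$j^*$. In both cases, also for $u_2=\infty$,
\[
\|\rho^h|Y\|\le c\,2^{-\delta|h|}\,n^{-1/u}\Big(\sum_{j\le L}n_j\Big)^{1/u_2}
\le c\,2^{-\delta|h|}\,n^{-r}.
\]
Summing the $\min(v,u_2)$-th powers over $h$ we obtain $\|\rho|Y\|\le c\,n^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ent}]
\emph{Step 1.} We prove the upper bounds. By Proposition~\ref{prop-red}(i) it is
enough to estimate $e_n(D:X^-\to Y^+)$. Let $v=\min(1,p_2,q_2)$.

Suppose that $a=b$. By \eqref{pm}, $X^-$ embeds into
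$\ell_{u_1}(j;\ell_\infty(k))$ or into $\ell_{u_1}(k;\ell_\infty(j))$, and one of
$\ell_{u_2}(k;\ell_v(j))$ and $\ell_{u_2}(j;\ell_v(k))$ embeds into $Y^+$. Since
$D$ is symmetric in $j$ and $k$, Proposition~\ref{prop-upper} covers all four
cases.

Suppose that $a\ne b$. We use only $X^-\hookrightarrow\ell_\infty(j;\ell_\infty(k))$
and $\ell_v(j;\ell_v(k))\hookrightarrow Y^+$. These two spaces are symmetric in
$j$ and $k$, so we may assume $a>b$. Then $D=\Delta\widetilde D\Delta$, where
$\widetilde D$ is defined like $D$ with $a$ replaced by $b$, and $\Delta$
multiplies the block $(j,k)$ by $2^{-jd(a-b)/2}$. The maps
\[
\Delta:\ell_\infty(j;\ell_\infty(k))\to\ell_{1/r}(j;\ell_\infty(k)),\qquad
\Delta:\ell_\infty(j;\ell_v(k))\to\ell_v(j;\ell_v(k))
\]
are bounded. Proposition~\ref{prop-upper} for $\widetilde D$, with the exponents
$1/r$ and $\infty$, gives $e_n(D)\le c\,n^{-r}$.

\emph{Step 2.} For the lower bounds let $M_0=1$, $L\in\N$ and $N=2^{Ld}$. Take $t$
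of the blocks with $j+k=L$, chosen so that $ja+kb=L\min(a,b)$ for each of them.
The choice $t=1$ is always possible, with $(L,0)$ or $(0,L)$. If $a=b$, we may
also take $t=L+1$. No two of these blocks share the index $j$ or the index $k$. So
on them $X^+$ and $Y^-$ reduce to $\ell_{u_1}^t(\ell_{p_1}^N)$ and
$\ell_{u_2}^t(\ell_{p_2}^N)$, and $D$ is $N^{-\min(a,b)}$ times a unitary matrix.

Let $B$ be the unit ball of $\ell_u^t(\ell_p^N)$, regarded as a subset of
$\R^{2tN}$. The standard formulas
\[
\vol B=(\vol B_p^N)^t\,\frac{\Gamma(1+2N/u)^t}{\Gamma(1+2tN/u)},\qquad
\vol B_p^N=\pi^N\,\frac{\Gamma(1+2/p)^N}{\Gamma(1+2N/p)}
\]
and Stirling's formula give $(\vol B)^{1/(2tN)}\sim t^{-1/u}N^{-1/p}$. Unitary
matrices preserve volume. Comparing volumes and using
Proposition~\ref{prop-red}(ii), we find
\[
e_{tN}(\Ft)\ge c\,N^{-\min(a,b)}N^{\frac1{p_2}-\frac1{p_1}}\,
t^{\frac1{u_2}-\frac1{u_1}}
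=c\,(tN)^{-r}\,t^{\,r+\frac1{u_2}-\frac1{u_1}}.
\]
With $t=1$ and monotonicity this yields $e_n(\Ft)\ge c\,n^{-r}$ for all $n$. If
$a=b$, then $t=L+1\sim\log(tN)$ yields in the same way
$e_n(\Ft)\ge c\,n^{-r}(\log n)^{r+1/u_2-1/u_1}$. The larger of the two bounds is
the asserted one.
\end{proof}

We return to the setting of \cite{T22,HST2}.

\begin{corollary}\label{cor-p}
Let $1\le p\le\infty$, and let $s_1,s_2$ be given by \eqref{sigma} with
$\sigma_1,\sigma_2>0$. Then, for $n\ge2$,
\[
e_n\big(\Ft:B^{s_1}_{p,p}(\R^d)\to B^{s_2}_{p,p}(\R^d)\big)\sim
\begin{cases}
n^{-\frac{\min(\sigma_1,\sigma_2)}d-|\frac1p-\frac12|},&\sigma_1\ne\sigma_2,\\[1ex]
(n/\log n)^{-\frac{\sigma_1}d-|\frac1p-\frac12|},&\sigma_1=\sigma_2.
\end{cases}
\]
For $1<p<\infty$ the same holds for $\Ft:H^{s_1}_p(\R^d)\to H^{s_2}_p(\R^d)$.
\end{corollary}

\begin{proof}
Here $\kappa=|\frac1p-\frac12|$, $a=\frac{\sigma_1}d+\kappa$,
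$b=\frac{\sigma_2}d+\kappa$ and $u_1=u_2=p$.
\end{proof}

\begin{remark}
In both cases of Proposition~\ref{known}(iii), the true order is the bound given
there multiplied by $n^{-(\frac1p-\frac12)}$. The reason is visible on a single
block. The norm of $U_N$ on $\ell_p^N$ is $N^{|1/p-1/2|}$, whereas its $N$-th
entropy number is of order one. The logarithmic exponent in Theorem~\ref{thm-ent}
has the same form as the one for limiting embeddings of weighted Besov spaces in
\cite{KLSS}. Our result includes the borderline $r=\frac1{u_1}-\frac1{u_2}$, where
no further factor appears. Approximation numbers, which are also studied in
\cite{HST2}, are not treated here.
\end{remark}

\subsection{Weighted spaces}\label{sec35}
Let $w_\gamma(x)=(1+x\cdot x)^{\gamma/2}$, $\gamma\in\R$, and let
$A^s_{p,q}(\R^d,w_\gamma)$ be quasi-normed by $\|w_\gamma f|A^s_{p,q}(\R^d)\|$.
Triebel raised the corresponding questions for these spaces in
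\cite[Problem~5.4]{T22} and took them up in \cite{T22b}. The usual lifting
argument, cf.\ \cite{T22b,HST1}, transfers our results.

\begin{corollary}
Theorems~\ref{thm-comp}, \ref{thm-nuc} and \ref{thm-ent} remain true for
\[
\Ft:A^{s_1}_{p_1,q_1}(\R^d,w_{\gamma_1})\to A^{s_2}_{p_2,q_2}(\R^d,w_{\gamma_2})
\]
if $s_1$ and $s_2$ are replaced by $s_1-\gamma_2$ and $s_2-\gamma_1$ in all
conditions and exponents.
\end{corollary}

\begin{proof}
The operator $I_\sigma f=\Ft^{-1}(w_\sigma\widehat f\,)$ maps
$A^s_{p,q}(\R^d,w_\gamma)$ isomorphically onto $A^{s-\sigma}_{p,q}(\R^d,w_\gamma)$,
see \cite[Thm.~6.5]{T06}. Hence $J_1f=I_{\gamma_2}(w_{\gamma_1}f)$ and
$J_2g=w_{\gamma_2}I_{\gamma_1}g$ are isomorphisms of the source onto
$A^{s_1-\gamma_2}_{p_1,q_1}(\R^d)$ and of the target onto
$A^{s_2-\gamma_1}_{p_2,q_2}(\R^d)$, respectively. They satisfy $\Ft J_1=J_2\Ft$.
\end{proof}

\end{document}
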